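# A short proof of the averaging theorem for the FitzHugh–Nagumo system with two rapidly oscillating sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerpa, Courdurier, Hernández, Medina and Paduro proved that the FitzHugh–Nagumo system under temporal interference stimulation is approximated, for all time, by a partially averaged system plus an explicit oscillation. We give a short proof based on one contraction estimate and one integration by parts. The proof also gives more: the smallness conditions are explicit and independent of the error tolerance, and the error is $O(1/\omega)$, which is optimal.

## 1. The problem and the result

Fix $\varepsilon,\gamma,\beta,\eta>0$ and $\rho\ge0$. On $\mathbb R\times[0,\infty)$ consider

$$
f_t-f_{xx}=f-\tfrac13f^3-g+I,\qquad g_t-\rho g_{xx}=\varepsilon(f-\gamma g+\beta).
$$

The source is $I=J_t$, where

$$
J=A(x)\sin\omega t+B(x)\sin(\omega+\eta)t,\qquad
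A=\frac{a}{d_1^2+x^2},\quad B=\frac{b}{d_2^2+(x-x_0)^2},
$$

and $d_1,d_2>0$. Thus the amplitude of $I$ is of order $\omega$.

Let $(v_0,w_0)$ be a rest state, that is, $w_0=v_0-v_0^3/3$ and $\gamma w_0=v_0+\beta$. Put

$$
\kappa=v_0^2-1,\qquad L=\partial_t-\partial_x^2+\kappa,\qquad \Phi(y)=v_0y^2+\tfrac13y^3 .
$$

In the variables $(v,w)=(f-v_0,g-w_0)$ the system reads

$$
Lv=I-w-\Phi(v),\qquad w_t-\rho w_{xx}=\varepsilon(v-\gamma w). \tag{1}
$$

With $m=\frac12A^2+\frac12B^2+AB\cos\eta t$, the *partially averaged system* of [1] is

$$
LV=-W-\Phi(V)-m(v_0+V),\qquad W_t-\rho W_{xx}=\varepsilon(V-\gamma W). \tag{2}
$$

Both systems have the same initial data $(\varphi,\psi)$. As in [1], solutions are understood through Duhamel's formula.

**Notation.** The symbol $\|\cdot\|$ denotes the supremum norm over all variables, including all $t\ge0$. In particular, $\|A\|+\|B\|=|a|/d_1^2+|b|/d_2^2$. Fix $1\le p<\infty$. Let $E_0$ be the space of bounded uniformly continuous functions in $L^p(\mathbb R)$, with norm $\|u\|+\|u\|_{L^p}$. For integers $k\ge1$ let $E_k=W^{k,p}(\mathbb R)$.

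### Previous results

In [1], the parameters $\beta,\gamma$ are called *admissible* if, for some $\delta\in(0,\frac14)$,

$$
\frac{(1-\gamma)^3}{\gamma^3}+\frac{9\beta^2}{4\gamma^2}>0,
\qquad
\Big(1+\frac1{\delta\gamma}\Big)^{1/2}\Big(2-\frac{3+1/\delta}{\gamma}\Big)+\frac{3\beta}{\gamma}>0. \tag{3}
$$

The main theorem of that paper is the following.

**Theorem A** ([1, Theorem 3]). *Assume (3) and let $k\ge3$. For every neighbourhood $\mathcal O$ of $(0,0)$ and every $\mu>0$, there are $N>0$ and a rectangle $R\subset\mathcal O$, centred at the origin, with the following property. Suppose that $\|A\|+\|B\|\le N$, that $\varphi,\psi\in E_k$, and that $(1+\hat\epsilon)(\varphi,\psi)$ takes values in $R$ for some $\hat\epsilon\in(0,1)$. Then for all large $\omega$ the solution of (1) exists in $C([0,\infty);E_k^2)$, and*

$$
\|v-V-J\|\le\mu,\qquad \|w-W\|\le\mu .
$$

The proof in [1], the only one I know, has three stages.

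1. It develops local existence and continuation in Sobolev spaces, using Gagliardo–Nirenberg inequalities. It extends the contracting rectangles of Rauch and Smoller [2] to non-autonomous systems and applies them to (2).
2. It bounds a linearised error by $O(1/\omega)$, using an iteration, derivative bounds for $V$, and an oscillatory heat-kernel integral.
3. It controls the remaining nonlinear error with a second family of contracting rectangles.

Rodríguez and Cerpa [3] recently followed the same scheme for oscillating boundary data on a half-line. In both papers, $N$ and $R$ depend on $\mu$.

### What is new

The main contribution is a short, self-contained proof. It uses no local existence or continuation theorem, no invariant-region theorem, no interpolation inequality, and no linearised error system. It yields the following stronger statement.

**Theorem B.** *Assume $\sigma:=\kappa-1/\gamma>0$, and put $\theta=\sigma/(2\kappa)\in(0,\frac12)$. Choose any $\ell>0$ with*

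$$
16\,\ell\,(|v_0|+\ell)\le\sigma, \tag{4}
$$

*and set*

$$
N=\theta\ell,\qquad R=[-\ell,\ell]\times[-\ell/\gamma,\ell/\gamma].
$$

*Let $\|A\|+\|B\|\le N$, let $k\ge0$, and let $(\varphi,\psi)\in E_k^2$ take values in $R$.*

**(a)** *System (2) has a unique solution in $C([0,\infty);E_k^2)$. It is bounded in $E_k^2$ and takes values in $R$.*

**(b)** *There is $\omega_0$, independent of $(\varphi,\psi)$, such that for each $\omega\ge\omega_0$ system (1) has a unique solution in $C([0,\infty);E_k^2)$. It is bounded in $E_k^2$ and takes values in $2R$.*

**(c)** *If $k\ge2$, there is $C$, independent of $\omega\ge\omega_0$, such that*

$$
\|v-V-J\|+\|w-W\|\le C/\omega .
$$

**Theorem B implies Theorem A.** The number $v_0$ is a root of

$$
Q(y)=y^3-3(1-1/\gamma)y+3\beta/\gamma .
$$

The first inequality in (3) says that $Q$ has negative discriminant, so $v_0$ is its only real root. The second says that $Q\big(-\sqrt{1+1/(\delta\gamma)}\big)>0$. Hence $v_0<-\sqrt{1+1/(\delta\gamma)}$, and so $\kappa>4/\gamma$. Choose $\ell$ satisfying (4) and so small that $R\subset\mathcal O$. Then take $\omega\ge\max(\omega_0,C/\mu)$. ∎

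In the same way, part (a) gives the stability theorem [1, Theorem 2]. The auxiliary well-posedness theorem for general polynomial systems, [1, Theorem 1], is neither used nor reproved here.

**Idea and credits.** After $w$ is eliminated, (1) becomes a fixed-point equation for a map that is a contraction on the whole time axis $[0,\infty)$. The function $V+J$ is a fixed point up to $O(1/\omega)$, so it lies within $O(1/\omega)$ of the true fixed point.

System (2) and the ansatz $V+J$ come from [1]. The condition $\kappa>1/\gamma$ is the one under which [2] finds small contracting rectangles. Eliminating the recovery variable is a standard device; see, for example, [4]. Integrating oscillatory terms by parts is classical in Bogolyubov's averaging method and is also used in [1]; see [5] for averaging of parabolic equations.

## 2. Standard facts about the heat semigroup

Let $X_k$ be the Banach space of bounded continuous maps $[0,\infty)\to E_k$. Since $W^{1,p}(\mathbb R)$ embeds in $E_0$, these spaces decrease with $k$. By the same embedding and Leibniz's rule, each $X_k$ is closed under products.

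Define

$$
S(t)=e^{-\kappa t}e^{t\partial_x^2},\qquad T(t)=e^{-\varepsilon\gamma t}e^{\rho t\partial_x^2},
$$

$$
Kh(t)=\int_0^tS(t-s)h(s)\,ds,\qquad Mh(t)=\varepsilon\int_0^tT(t-s)h(s)\,ds .
$$

We write $S\varphi$ for $t\mapsto S(t)\varphi$, and similarly $T\psi$.

**Bounds.** For $t\geq 0$, the operator $e^{t\partial_x^2}$ is convolution with a probability measure, and it is strongly continuous in $t$ on each $E_k$. So $S$ and $T$ map $E_k$ into $X_k$. The operators $K$ and $M$ have norms at most $1/\kappa$ and $1/\gamma$, both on $X_k$ and for $\|\cdot\|$. Moreover,

$$
\|S\varphi+Kh\|\le\max\big(\|\varphi\|,\|h\|/\kappa\big),\qquad
\|T\psi+Mh\|\le\max\big(\|\psi\|,\|h\|/\gamma\big). \tag{5}
$$

Indeed, at time $t$ the first function is bounded by $e^{-\kappa t}\|\varphi\|+(1-e^{-\kappa t})\|h\|/\kappa$, and the second is similar.

**Smoothing.** The $x$-derivative of the heat kernel has $L^1$ norm $(\pi t)^{-1/2}$. Hence $S(t):E_k\to E_{k+1}$ has norm at most $Ce^{-\kappa t}(1+t^{-1/2})$. This is integrable on $(0,\infty)$, so

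$$
K \text{ maps } X_k \text{ into } X_{k+1}. \tag{6}
$$

**Duhamel's formula.** For $u\in X_2$ and $h\in X_0$,

$$
u=Su(0)+Kh\quad\Longleftrightarrow\quad u\in C^1([0,\infty);L^p)\ \text{ and }\ Lu=h. \tag{7}
$$

For "$\Leftarrow$", differentiate $s\mapsto S(t-s)u(s)$. For "$\Rightarrow$", the identity

$$
u(t+\tau)=S(\tau)u(t)+\int_t^{t+\tau}S(t+\tau-s)h(s)\,ds
$$

shows that $u$ has the continuous right derivative $u_{xx}-\kappa u+h$ in $L^p$. The same equivalence holds with $S,K,L$ replaced by $T$, $M$ and $\tilde L=\varepsilon^{-1}(\partial_t-\rho\partial_x^2)+\gamma$.

## 3. Proof of Theorem B

The second equation of (1) says that $w=T\psi+Mv$. Likewise $W=T\psi+MV$. So (1) and (2) reduce to $v=\Gamma v$ and $V=\bar\Gamma V$, where

$$
\begin{aligned}
\Gamma u&=S\varphi-K\big[T\psi+Mu+\Phi(u)\big]+KI,\\
\bar\Gamma u&=S\varphi-K\big[T\psi+Mu+\Phi(u)+m(v_0+u)\big].
\end{aligned} \tag{8}
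$$

Below, $C$ denotes constants independent of $\omega$.

### Step 1. Integration by parts

Call a complex-valued function $h\in X_2\cap C^1([0,\infty);L^p)$ *slow* if it does not depend on $\omega$ and $Lh\in X_0$. Linear combinations and conjugates of slow functions are slow. So are products, because

$$
L(h_1h_2)=h_1Lh_2+h_2Lh_1-2\,\partial_xh_1\,\partial_xh_2-\kappa h_1h_2 .
$$

Call $q$ *oscillatory* if it is a finite sum of terms $e^{in\omega t}h$, with $h$ slow and $n$ a nonzero integer.

For slow $h$, formula (7) applied to $u=e^{i\nu t}h$ gives

$$
i\nu\,K(e^{i\nu t}h)=e^{i\nu t}h-Sh(0)-K(e^{i\nu t}Lh). \tag{9}
$$

The right side is bounded by $2\|h\|+\|Lh\|/\kappa$ for every real $\nu$. Therefore

$$
\|Kq\|\le C/\omega\qquad\text{for every oscillatory } q. \tag{10}
$$

Now put $Z=(A+Be^{i\eta t})/(2i)$, so that

$$
J=Ze^{i\omega t}+\bar Ze^{-i\omega t},\qquad m=2|Z|^2 .
$$

The function $Z$ and all its derivatives are slow. Hence

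$$
J,\quad J_{xx},\quad J^2-m,\quad J^3\qquad\text{are oscillatory.} \tag{11}
$$

Since $J(0)=0$ and $J_t=I$, formula (7) gives $KI-J=K(J_{xx}-\kappa J)$. Also, (9) holds for $h=Z$ and $h=\bar Z$ with $T,M,\tilde L$ in place of $S,K,L$, and with $i\nu/\varepsilon$ as the factor on the left. Thus

$$
\|KI-J\|\le C/\omega,\qquad \|MJ\|\le C/\omega. \tag{12}
$$

As $\|J\|\le N=\theta\ell$, we can fix $\omega_0$, independent of the initial data, such that $\|KI\|\le2\theta\ell$ for all $\omega\ge\omega_0$. From now on $\omega\ge\omega_0$.

### Step 2. The contraction: proof of (a) and (b)

Let $P(y)$ denote either $\Phi(y)$ or $\Phi(y)+m(v_0+y)$. Since $|m|\le N^2/2\le\ell^2$, condition (4) gives, for $|y|\le2\ell$,

$$
|\Phi'(y)|\le4\ell(|v_0|+\ell)\le\frac\sigma4,\qquad |m|\le\frac{\sigma}{16},\qquad |m(v_0+y)|\le\frac{\sigma\ell}8 .
$$

So for $r\in\{\ell,2\ell\}$ and $|y|\le r$,

$$
|P(y)|\le\sigma r/2,\qquad |P'(y)|\le\sigma/2. \tag{13}
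$$

Let $D_r$ be the set of real-valued $u\in X_0$ with $\|u\|\le r$. It is closed in $X_0$. Note that

$$
1/\gamma+\sigma/2=\kappa(1-\theta).
$$

*Invariance.* For $u\in D_r$, (5) gives $\|T\psi+Mu\|\le r/\gamma$. By (13), each bracket in (8) is then bounded by $\kappa(1-\theta)r$. Applying (5) again,

$$
\|\bar\Gamma u\|\le\ell\quad\text{on } D_\ell,\qquad
\|\Gamma u\|\le2(1-\theta)\ell+2\theta\ell=2\ell\quad\text{on } D_{2\ell}.
$$

*Contraction.* For $u,\tilde u\in D_{2\ell}$, (13) gives $|P(u)-P(\tilde u)|\le\frac\sigma2|u-\tilde u|$ pointwise. Hence

$$
\|\Gamma u-\Gamma\tilde u\|\le\frac1\kappa\Big(\frac1\gamma+\frac\sigma2\Big)\|u-\tilde u\|=(1-\theta)\|u-\tilde u\|. \tag{14}
$$

The same bound holds for $\bar\Gamma$. Because the estimate on $P$ is pointwise, both bounds also hold in the norm of $X_0$. Banach's theorem gives fixed points $V\in D_\ell$ of $\bar\Gamma$ and $v\in D_{2\ell}$ of $\Gamma$. By (5), $\|W\|\le\ell/\gamma$ and $\|w\|\le2\ell/\gamma$.

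*Regularity.* The terms $S\varphi$, $T\psi$, $m$ and $KI$ lie in $X_k$. If a fixed point lies in $X_j$ with $j<k$, then so does its bracket in (8). By (6), the fixed point then lies in $X_{j+1}$. By induction $v,V\in X_k$, and hence $w,W\in X_k$.

*Uniqueness.* Two solutions in $C([0,t_0];E_k^2)$ are bounded, and $P$ is Lipschitz on bounded sets. So the supremum $d(t)$ over $x$ of their difference satisfies $d(t)\le c\int_0^td(s)\,ds$ for some $c$. By Gronwall's inequality, $d=0$.

This proves (a) and (b).

### Step 3. The residual: proof of (c)

Let $k\ge2$. Then $V\in X_2$, and (7) shows that $V$ is slow. Put $U=V+J$, which lies in $D_{2\ell}$. Since $V=\bar\Gamma V$, (8) gives

$$
\Gamma U-U=(KI-J)-KMJ-Kq,
$$

where

$$
\begin{aligned}
q&=\Phi(V+J)-\Phi(V)-m(v_0+V)\\
&=(2v_0V+V^2)\,J+(v_0+V)(J^2-m)+\tfrac13J^3 .
\end{aligned}
$$

By (11), $q$ is oscillatory. So (10) and (12) give $\|\Gamma U-U\|\le C/\omega$. By (14),

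$$
\|v-U\|\le\|\Gamma v-\Gamma U\|+\|\Gamma U-U\|\le(1-\theta)\|v-U\|+C/\omega .
$$

Thus $\|v-V-J\|\le C/(\theta\omega)$. Finally,

$$
w-W=M(v-U)+MJ, \tag{15}
$$

which is $O(1/\omega)$ by this bound and (12). This completes the proof of Theorem B. ∎

## 4. Two complements

**The rate is optimal.** Let $k\ge2$ and $t=\pi/\omega$. For $0\le s\le t$ we have

$$
T(t-s)J(s)=(A+B)\sin\omega s+O(1/\omega),
$$

uniformly in $x$. Also $|M(v-U)(t)|\le\varepsilon t\,\|v-U\|=O(\omega^{-2})$. So (15) gives

$$
(w-W)(x,\pi/\omega)=\frac{2\varepsilon\,(A(x)+B(x))}{\omega}+O(\omega^{-2}).
$$

Hence the rate in (c) cannot be improved when $A+B\not\equiv0$.

**Rough data.** For $k\in\{0,1\}$ the error still tends to $0$ as $\omega\to\infty$. To see this, fix $\xi>0$ and replace the data by $(e^{s\partial_x^2}\varphi,\,e^{s\partial_x^2}\psi)$. For small $s>0$ the new data lie in $E_2^2$, take values in $R$, and are uniformly within $\xi$ of the old data.

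The maps $\Gamma$ and $\bar\Gamma$ change by at most $(1+1/\kappa)\xi$. By (14), each of $v,w,V,W$ therefore changes by at most $C\xi$, with $C$ independent of $\omega$ and $\xi$. Applying (c) to the new data gives

$$
\limsup_{\omega\to\infty}\big(\|v-V-J\|+\|w-W\|\big)\le 4C\xi .
$$

Since $\xi$ is arbitrary, Theorem A holds for every $k\ge0$, with $N$ and $R$ independent of $\mu$.
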